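\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cRT}{\mathcal{RT}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setstretch{1.2}
\noindent{\LARGE\bf Noetherianity of tree categories by cutting one edge}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
We give a short, self-contained proof of the theorem of Proudfoot and Ramos that contravariant modules
over the contraction categories of trees, of rooted trees, and of trees with boundedly many leaves form locally Noetherian categories.
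The proof cuts a tree into two pieces along a single edge and uses the fact that both pieces are contractions of the whole.
It needs neither Kruskal's tree theorem, nor Higman's lemma, nor the theory of Gr\"obner categories.
\end{quote} }

\section{Introduction}
Many linear invariants of a tree can be pulled back along edge contractions.
Proudfoot and Ramos \cite{PR-trees} prove finite generation theorems for two such invariants, one coming from configuration spaces
and the other from Kazhdan--Lusztig polynomials of matroids. Both are computed as subquotients of more accessible modules,
so these theorems rest on the fact that finite generation passes to submodules.
This paper proves that fact directly from the definitions.

\subsection{The categorical result}
We write $\cT$ for the category of trees and contractions, $\cRT$ for the category of rooted trees and root-preserving contractions,
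and $\cT_l$ for the full subcategory of $\cT$ on the trees with at most $l$ leaves.
Given a ring $k$ and a category $\cC$, the functors from $\cC^\op$ to left $k$-modules form a category $\Rep_k(\cC^\op)$,
which is {\bf locally Noetherian} if all submodules of finitely generated modules are finitely generated.
We prove the following statement in Section \ref{sec:proof}.

\begin{theorem}\label{main}
Let $k$ be a left Noetherian ring, and let $\cC$ be any full subcategory of $\cT$ or of $\cRT$.
Then $\Rep_k(\cC^\op)$ is locally Noetherian.
\end{theorem}

Taking $k$ commutative and $\cC$ equal to $\cT$, $\cRT$, or $\cT_l$ gives all of \cite[Theorem 1.2]{PR-trees}.
The extra generality costs nothing, and it is only the proof that we offer as new.

\subsection{Earlier proofs}
The original argument identifies $\cRT^\op$ with a category of order embeddings studied by Barter \cite{Barter},
transfers his result to unrooted trees, and applies the Gr\"obner theory of Sam and Snowden \cite{sam}.
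Its combinatorial core is a relative variant of Kruskal's tree theorem \cite[Theorem 9]{Barter},
which Barter proves first for a point, then for stars, and then for all trees.
In their sequel, Proudfoot and Ramos shorten this by recording a morphism as a labeling,
which reduces the relative theorem to one about labeled planar trees \cite[Section 3.2]{PR-genus}.
Matherne, Ramos, and Tymoczko \cite{MRT} follow the same route for edge-labeled graphs.
Most recently, Ai and Shi \cite[Theorem 1.7]{AS} have given a general criterion that can replace the Gr\"obner formalism.
Its hypothesis is that finitely colored objects are well-quasi-ordered, so applying it here still requires a labeled tree theorem.

Each of these routes therefore passes through a form of Kruskal's theorem, proved in the manner of Nash-Williams \cite{NW}.
There one deletes the root and is left with an unbounded number of branches. Comparing the lists of branches
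takes a second well-quasi-ordering theorem, Higman's lemma, over an infinite alphabet of trees.

\subsection{The present proof}
Our observation is that, for contractions, it is enough to delete one edge at the root. This leaves exactly two rooted trees.
Each is a contraction of the original tree, and contractions of the two can be glued back together.
Consequently the entire combinatorial input (Lemma \ref{ascending}) takes about as long to prove as Higman's lemma alone.
The same recursion lists the edges of a tree in order, so that a contraction to a fixed tree becomes a word.
This one word supplies both the labels and the notion of leading term (Lemma \ref{words}), and a single cancellation finishes the proof.
Roots and orders are chosen only on the trees that arise during that cancellation.
Thus there are no auxiliary categories and no transfer theorems, and the three cases are treated at once.

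The individual tools are classical. Cutting one edge is the usual Catalan recursion.
Once properties \eqref{pieces} and \eqref{glue} below have been noticed, Lemma \ref{ascending} is an instance of Higman's theorem on abstract algebras \cite{Higman},
which Atkinson, Murphy, and Ru\v{s}kuc \cite{AMR} apply in a similar way to permutations.
We prove the lemma in full by the minimal bad sequence method of \cite{NW}.
The idea of ordering morphisms by words is taken from \cite{Barter}, and that of recording them by labels from \cite{PR-genus}.
The cancellation is the one in the proof of Hilbert's basis theorem; it was combined with well-quasi-orders by Cohen \cite{Cohen},
and it also underlies \cite{Richter,sam,AS}.

\section{Ordered trees}\label{sec:trees}
This section contains all of the combinatorics that we need.

\subsection{Contractions and joins}
Trees are finite and nonempty, and a {\bf point} is a tree with one vertex.
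A {\bf contraction} $\varphi:T\to S$ collapses a set of edges of $T$ and identifies the quotient with $S$; it is determined by its effect on vertices.
The edges that are not collapsed are said to {\bf survive}, and they map bijectively to the edges of $S$.
We direct every edge of a rooted tree away from the root. A root-preserving contraction preserves the directions of the surviving edges.

Suppose that $A$ and $B$ are rooted trees, each with a linear order on its edges.
Their {\bf join} $A*B$ is formed from the disjoint union by adding an edge between the two roots.
Its root is the root of $A$, and its edges are listed as follows: those of $A$, then the new edge, then those of $B$.
An {\bf ordered tree} is anything that can be built from points by repeated joins.
Every rooted tree can be made into an ordered tree: if it is not a point, delete an edge at the root,
root the two components at the ends of that edge, and use induction.

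Fix a finite set $L$. An {\bf \boldmath{$L$}-tree} is an ordered tree whose edges are labeled by elements of $L$.
We write $A*_aB$ for the join of two $L$-trees in which the new edge has label $a$. Every $L$-tree other than a point is of this form.

For $L$-trees $S$ and $T$, put $S\leq T$ if there is a root-preserving contraction $T\to S$
that preserves the order and the labels of the surviving edges. We call such a contraction a {\bf witness}.
Witnesses compose, so $\leq$ is transitive, and a point is $\leq$ every $L$-tree. Moreover,
\begin{gather}
A\leq A*_aB\qquad\text{and}\qquad B\leq A*_aB,\label{pieces}\\
A\leq A'\quad\text{and}\quad B\leq B'\quad\Longrightarrow\quad A*_aB\leq A'*_aB'.\label{glue}
\end{gather}
For \eqref{pieces}, collapse the new edge together with the unwanted piece.
For \eqref{glue}, apply the two witnesses to the two pieces; since they preserve roots, the new edge maps to the new edge.

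\subsection{Ascending subsequences}
All sequences and subsequences are infinite.
A sequence $T_1,T_2,\ldots$ of $L$-trees is {\bf ascending} if $T_i\leq T_j$ for all $i<j$, and {\bf bad} if $T_i\leq T_j$ for no $i<j$.

\begin{lemma}\label{ascending}
Every sequence of $L$-trees has an ascending subsequence.
\end{lemma}

\begin{proof}
A sequence with no bad subsequence has an ascending one. Indeed, only finitely many of its terms fail to be $\leq$ some later term,
as otherwise those terms would form a bad subsequence; starting beyond them, we can move upward forever.
It therefore suffices to show that there are no bad sequences.

Suppose that there is one. Choose $T_1,T_2,\ldots$ in turn, giving $T_n$ as few edges as possible subject to the condition that
$T_1,\ldots,T_n$ begins a bad sequence. The sequence $(T_n)$ is bad. In particular no term is a point,
so we may write $T_n=A_n*_{a_n}B_n$. If $(A_n)$ had a bad subsequence $A_{n_1},A_{n_2},\ldots$, then
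$$T_1,\ldots,T_{n_1-1},\,A_{n_1},\,A_{n_2},\ldots$$
would also be bad, because $T_i\leq A_{n_j}$ with $i<n_1$ would give $T_i\leq T_{n_j}$ by \eqref{pieces}.
Since $A_{n_1}$ has fewer edges than $T_{n_1}$, this contradicts the choice of $T_{n_1}$.
Hence $(A_n)$ has no bad subsequence, and for the same reason neither does $(B_n)$.

Now pass to a subsequence on which $a_n$ is constant. By the first paragraph, we may pass to a further one on which $A_n$ is ascending,
and to a further one on which $B_n$ is ascending. On this last subsequence $T_n$ is ascending by \eqref{glue}, which is impossible because $(T_n)$ is bad.
\end{proof}

\begin{remark}
This argument does not prove Kruskal's theorem, which concerns topological embeddings.
If $A$ is a point and the root of $B$ has degree two, then no root-preserving topological embedding takes $B$ into $A*B$,
so the analogue of \eqref{pieces} is false. The freedom to merge vertices is what makes contractions easier.
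\end{remark}

\section{Modules over tree categories}\label{sec:modules}
We now turn contractions into words and deduce Theorem \ref{main}.

\subsection{Contractions as words}
Fix a tree $R$ with $d$ edges. Let $L$ consist of the $2d$ directed edges of $R$ and one more symbol $0$, and choose any linear order on $L$.

Let $T$ be an ordered tree and $f:T\to R$ a contraction. Label each collapsed edge of $T$ by $0$
and each surviving edge by its image, as a directed edge of $R$. Call the resulting $L$-tree $T^f$,
and let $w(f)$ be the word obtained by reading its labels in order. This word has exactly $d$ nonzero letters.

For a given $T$, the word $w(f)$ determines $f$. This is trivial if $R$ is a point. Otherwise, the zeros determine the fibers of $f$,
and each fiber contains an end of a surviving edge, whose label tells us where that fiber goes.
We may thus linearly order the finite set of contractions from $T$ to $R$ by putting $g\prec f$ when $w(g)$ lexicographically precedes $w(f)$.

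\begin{lemma}\label{words}
Let $f:S\to R$ and $h:T\to R$ be contractions, where $S$ and $T$ are ordered trees, and let $\varphi:T\to S$ be a witness for $S^f\leq T^h$.
Then $f\circ\varphi=h$, and $g\circ\varphi\prec h$ for every $g\prec f$.
\end{lemma}

\begin{proof}
The map $\varphi$ preserves the order and the directions of its surviving edges. Hence, for any contraction $g:S\to R$,
the word $w(g\circ\varphi)$ is obtained from $w(g)$ by inserting zeros at the positions of the edges collapsed by $\varphi$.
These positions do not depend on $g$, so $g\prec f$ implies $g\circ\varphi\prec f\circ\varphi$.

Since $\varphi$ preserves labels, $w(h)$ is obtained from $w(f)$ by inserting letters at those same positions.
Both words have exactly $d$ nonzero letters, so the inserted letters are zeros. Thus $w(h)=w(f\circ\varphi)$, and $h=f\circ\varphi$.
\end{proof}

\begin{example}
Let $R$ be a single edge, with directions $p$ and $q$, and write $\bullet$ for a point.
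The path $S=\bullet*(\bullet*\bullet)$ has four contractions to $R$, with words $p0$, $q0$, $0p$, $0q$.
The tree $T=\bullet*((\bullet*\bullet)*\bullet)$ is a tripod rooted at a leaf, and collapsing its second edge gives a contraction $\varphi:T\to S$.
Composition with $\varphi$ turns the four words into $p00$, $q00$, $00p$, $00q$.
\end{example}

\subsection{Local Noetherianity}\label{sec:proof}
Let $k$ and $\cC$ be as in Theorem \ref{main}. For an object $R$ of $\cC$, the {\bf principal projective} $P_R$
takes $T$ to the free $k$-module on $\Hom_\cC(T,R)$, with a contraction $\varphi$ acting by $\varphi^*f=f\circ\varphi$.
A module is {\bf finitely generated} if it is a quotient of a finite direct sum of principal projectives.
By Yoneda's lemma, this is the same as being generated by finitely many elements.

\begin{proof}[Proof of Theorem \ref{main}]
The property that every submodule is finitely generated passes to quotients. It also passes to finite direct sums,
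since a submodule of $M\oplus M'$ is an extension of a submodule of $M'$ by a submodule of $M$.
So we need only show that every submodule $N\subset P_R$ is finitely generated.

Suppose that $N$ is not. We construct elements $x_1,x_2,\ldots$ of $N$ recursively.
Let $N_n$ be the submodule generated by the $x_i$ with $i<n$, and choose an object $T_n$ of $\cC$ with $N_n(T_n)\neq N(T_n)$.
Make $T_n$ into an ordered tree, using its given root if $\cC\subset\cRT$ and any root if $\cC\subset\cT$.
Among the elements of $N(T_n)\smallsetminus N_n(T_n)$, all of which are nonzero, choose
$$x_n=c_nf_n+(\text{a linear combination of contractions }g\prec f_n),\qquad 0\neq c_n\in k,$$
with $f_n$ as small as possible.

By Lemma \ref{ascending}, there is an infinite set $I$ of indices along which the $L$-trees $T_i^{f_i}$ are ascending.
The left ideal generated by $\{c_i\mid i\in I\}$ is generated by finitely many of these elements, so for some $n\in I$ we have
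$$c_n=\sum_{i\in I,\ i<n}b_ic_i\qquad\text{with } b_i\in k.$$
For each $i$ in this sum, choose a witness $\varphi_i:T_n\to T_i$ for $T_i^{f_i}\leq T_n^{f_n}$.
It is a morphism of $\cC$, because it preserves roots and $\cC$ is full.
By Lemma \ref{words}, $\varphi_i^*x_i$ is equal to $c_if_n$ plus a linear combination of contractions $\prec f_n$. Therefore
$$x_n-\sum_{i\in I,\ i<n}b_i\,\varphi_i^*x_i$$
involves only contractions $\prec f_n$. It differs from $x_n$ by an element of $N_n(T_n)$, so it lies in $N(T_n)\smallsetminus N_n(T_n)$.
This contradicts the minimality of $f_n$.
\end{proof}

\end{document}
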